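\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\title{Connectivity and torsion in the complex of $t$-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $t$-colorable graphs on $n$ labelled vertices form a simplicial complex. Linusson and Shareshian showed that it is homotopy equivalent to a wedge of spheres of dimension $n(t-1)-\binom t2-1$ when $t=2$ or $t\ge n-3$. We study it for fixed $t\ge3$ and large $n$. We prove that its first nonzero homology lies in degree between $(\frac{t+1}2-\frac1t)(n-1)-1$ and $\gamma_tn+o(n)$, where $\gamma_t\le\frac t2+1$ and $\gamma_t<t-1$. We also prove that every finite complex occurs, up to suspension, as a homotopy retract. In particular, every finite abelian group occurs in the homology, already for three colors.
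\end{abstract}

\maketitle

\section{Introduction}

A family of graphs on a fixed vertex set that is closed under deleting edges is a simplicial complex. Such complexes appear in the study of evasiveness \cite{KSS} and of knot invariants \cite{BBLSW}, and they are the subject of Jonsson's monograph \cite{J}. A basic example is the complex $\Col^t_n$ of $t$-colorable graphs on $\{1,\dots,n\}$.

The complex $\Col^2_n$ of bipartite graphs is homotopy equivalent to a wedge of $(n-2)$-spheres \cite{C,LS}. Linusson and Shareshian \cite{LS} proved that, for $t=2$ and for $t\ge n-3$, the complex $\Col^t_n$ is homotopy equivalent to a wedge of spheres of dimension
\[
\delta_t(n)=n(t-1)-\tbinom t2-1 .
\]
They also showed that this description fails for some other pairs $(n,t)$. Their work leaves two problems for fixed $t\ge3$.
\begin{enumerate}
\item How highly connected is $\Col^t_n$? In particular, does its homology vanish below degree $\delta_t(n)$?
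\item Is $\Col^t_n$ homotopy equivalent to a wedge of spheres of possibly different dimensions, or at least free of torsion?
\end{enumerate}
To our knowledge both have remained open. The earlier general connectivity bound that we know has leading term $(t-1)n/2$; see \cite{LS,J}. (We quote it from memory and do not use it.)

We answer both yes-or-no questions in the negative for every $t\ge3$, and we determine the connectivity to within $(\frac12+\frac1t+o(1))n$. Put
\[
\beta_t=\frac{t+1}2-\frac1t,\qquad \gamma_3=\frac{21}{11},\qquad \gamma_4=\frac{20}7,\qquad \gamma_t=\frac t2+1\quad(t\ge5).
\]
Note that $\gamma_t<t-1$ in every case.

\begin{theorem}[Connectivity]\label{thm:conn}
For $n>t\ge3$, the complex $\Col^t_n$ is $(\lceil\beta_t(n-1)\rceil-2)$-connected.
\end{theorem}

This is sharp for $n=t+1$, where the complex is the boundary of a simplex.

\begin{theorem}[Universality]\label{thm:univ}
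Let $t\ge3$, let $K$ be a finite simplicial complex, and let $\varepsilon>0$. For all sufficiently large $n$ and every integer $d$ with
\[
(\gamma_t+\varepsilon)n\le d\le n/\varepsilon,
\]
the suspension $\Sigma^dK$ is a homotopy retract of $\Col^t_n$.
\end{theorem}

\begin{corollary}\label{cor:first}
Fix $t\ge3$, and let $\nu_t(n)$ be the least $d$ with $\widetilde H_d(\Col^t_n;\Z)\ne0$. Then
\[
\beta_t(n-1)-1\le\nu_t(n)\le\gamma_tn+o(n).
\]
Hence $\delta_t(n)-\nu_t(n)$ grows linearly in $n$.
\end{corollary}

\begin{corollary}\label{cor:tors}
Fix $t\ge3$, $\varepsilon>0$ and a finitely generated abelian group $A$. For all large $n$, the group $A$ is a direct summand of $\widetilde H_d(\Col^t_n;\Z)$ for every $d$ between $(\gamma_t+\varepsilon)n$ and $n/\varepsilon$. In particular, for large $n$ the complex $\Col^t_n$ is not homotopy equivalent to any wedge of spheres.
\end{corollary}

We do not determine the exact growth constant of $\nu_t(n)$. For three colors our bounds are $5/3$ and $21/11$.

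Theorem \ref{thm:conn} uses a Morse matching that toggles the first edge irrelevant to colorability. It is a decision-tree matching in the sense of Forman \cite{F2}. Its critical cells are estimated with the Kostochka--Yancey bound \cite{KY}. For Theorem \ref{thm:univ} we build a sparse graph that lies in an explicit sphere of $\Col^t_n$, and in which almost every missing edge is forced to be monochromatic by one of a few colorings. Graphs with prescribed colorings go back to M\"uller \cite{M}; the difficulty here is to obtain the sphere and the forcing at the same time.

Section 2 collects background and a criterion for retracts. Section 3 proves Theorem \ref{thm:conn}. Section 4 shows that certain precoloring gadgets give retracts of $\Col^t_n$. Section 5 constructs sparse gadgets and proves Theorem \ref{thm:univ} and the corollaries.

\section*{Notation and conventions}

\begin{itemize}
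\item The integer $t\ge3$ is fixed, and implied constants may depend on it. Colors come from $[t]=\{1,\dots,t\}$. We put $D=[t]\setminus\{2,3\}$.
\item Graphs are identified with their edge sets. A set of $t$ vertices is \emph{rainbow} if it shows all $t$ colors.
\item A partial coloring \emph{extends} to a graph if it is the restriction of a proper coloring. It \emph{forces} $v$ to the color $c$ if it extends and every extension gives $v$ the color $c$.
\item For a finite set $C$, we write $2^C$ for the simplex on $C$ and $\partial C$ for its boundary. Joins are denoted by $*$, and $V(K)$ is the vertex set of $K$.
\item All spheres are piecewise linear. The complex $\{\emptyset\}$ is allowed and is the $(-1)$-sphere.
\end{itemize}

\section{Background}

\subsection{Morse matchings and critical graphs}
A matching on the Hasse diagram of a complex, including the empty face, is \emph{acyclic} if no closed path alternates between going up along a matched edge and going down along an unmatched edge. Unmatched faces are \emph{critical}.

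\begin{theorem}[Forman \cite{F1}]\label{thm:forman}
If a complex has an acyclic matching in which every critical face has at least $k\ge1$ elements, then it is $(k-2)$-connected.
\end{theorem}

A graph is $(t+1)$-\emph{critical} if it is not $t$-colorable but all its proper subgraphs are.

\begin{theorem}[Kostochka--Yancey {\cite[Theorem 3]{KY}}]\label{thm:ky}
A $(t+1)$-critical graph on $m$ vertices has at least $\beta_t(m-1)+1$ edges.
\end{theorem}

We also use \emph{greedy extension}. A proper partial coloring extends if every uncolored vertex has degree at most $t$ and every component of the uncolored subgraph has a vertex of degree less than $t$. (Color each component in order of decreasing distance from that vertex.)

\subsection{A criterion for retracts}
Let $\Delta$ be the complex of $t$-colorable graphs on a finite set.

\begin{lemma}\label{lem:retract}
Let $S$ be a sphere with a nonempty facet $\sigma$, let $K$ be a complex, and let $|C|\ge2$. Assume that $V(S)$, $V(K)$ and $C$ are disjoint subsets of $V(\Delta)$. Suppose that each pair $e\notin\sigma\cup V(K)$ has a \emph{label} $\lambda(e)\in C$, with $\lambda(x)=x$ for $x\in C$. Suppose that each proper coloring of $\sigma$ has a \emph{type} in $C$, and that:
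\begin{enumerate}
\item[(R1)] $S*\partial C*K\subseteq\Delta$;
\item[(R2)] a coloring of type $x$ makes every pair with label $x$ monochromatic;
\item[(R3)] for each non-face $\omega\subseteq V(K)$ of $K$ there is an $x\in C$ such that no coloring of type $x$ is proper on $\omega$.
\end{enumerate}
Then $\Sigma^{|\sigma|+|C|-1}K$ is a homotopy retract of $\Delta$.
\end{lemma}

\begin{proof}
Let $K_x$ consist of the faces of $K$ and the subsets of $V(K)$ on which some coloring of type $x$ is proper. By (R3), $\bigcap_xK_x=K$. Put
\[
L=\partial C*K=\bigcup_{x\in C}2^{C\setminus x}*K,\qquad L'=\bigcup_{x\in C}2^{C\setminus x}*K_x .
\]
In both covers, the intersection of a nonempty proper subfamily is a cone, and the total intersection is $K$. So $L\hookrightarrow L'$ is a homotopy equivalence by the gluing lemma \cite[Section 4.G]{H}. Extend $\lambda$ by the identity on $V(K)$. By (R2) it is a simplicial map $\lk_\Delta\sigma\to L'$, and it is the identity on $L$.

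Write $q(X)=(2^\sigma*X)/(\partial\sigma*X)\simeq\Sigma^{|\sigma|}X$. Collapsing the faces that do not contain $\sigma$, and then applying $\lambda$, gives a map $\Delta\to q(\lk_\Delta\sigma)\to q(L')$. Its restriction to $S*L$ is the composite $S*L\to q(L)\to q(L')$. The first arrow collapses the contractible subcomplex $(S\setminus\{\sigma\})*L$, so both arrows are homotopy equivalences. Finally, $S*L\cong\Sigma^{|\sigma|+|C|-1}K$.
\end{proof}

\section{A Morse matching on the complex of $t$-colorable graphs}

Order the pairs in $[n]$ lexicographically. For $v<n$ let $e_v=\{v,n\}$, and let $G_v$ be the set of edges of $G$ that precede $e_v$. Call $v$ \emph{free} in $G\in\Col^t_n$ if, for every graph $F$ on $\{v+1,\dots,n\}$,
\[
G_v\cup F\in\Col^t_n\quad\Longrightarrow\quad G_v\cup F\cup\{e_v\}\in\Col^t_n .
\]
This depends only on $G_v$. If $G$ has a free vertex, let $v$ be the least one, and match $G$ with the graph obtained by adding or deleting $e_v$. That graph is $t$-colorable and has the same least free vertex.

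\begin{lemma}\label{lem:acyclic}
This matching is acyclic.
\end{lemma}

\begin{proof}
Consider a closed alternating path, and let $f$ be the least pair that changes along it. Some upward step adds $f$. So $f=e_v$, where $v$ is the least free vertex of a graph on the path. All graphs on the path agree before $f$, so all have least free vertex $v$. Then every upward step adds $f$, and every downward step must delete it. Such a downward step uses a matched edge, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
If $G$ has no free vertex, then every $X\subseteq[n-1]$ meets at least $\beta_t|X|$ edges of $G$.
\end{lemma}

\begin{proof}
We use induction on $|X|$ and the contraction of color classes from \cite{KY}. Let $X\neq\emptyset$ and $v=\max X$. Choose $F$ such that $G_v\cup F$ has a proper coloring $\chi$, while $G_v\cup F\cup\{e_v\}$ has none.

Take the edges of $G_v\cup\{e_v\}$ that meet $X$, and replace each endpoint outside $X$ by its color under $\chi$. Add a clique on the $t$ colors, and call the resulting simple graph $H$. It is not $t$-colorable, since otherwise we could recolor $X$ to accommodate $e_v$. But $\chi$ properly colors $H$ without the image of $e_v$. So $H$ has a $(t+1)$-critical subgraph containing that image. Let its vertices be a nonempty set $X'\subseteq X$ and $s$ colors, where $1\le s\le t$.

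By Theorem \ref{thm:ky} and $\beta_t\ge t/2$, the number of its edges other than clique edges and the image of $e_v$ is at least
\[
\beta_t(|X'|+s-1)-\tbinom s2\ge\beta_t|X'|.
\]
These come from distinct edges of $G$ that meet $X'$ and miss $X\setminus X'$. Now apply induction to $X\setminus X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
By Lemma \ref{lem:count}, every critical face has at least $\beta_t(n-1)$ edges. Apply Lemma \ref{lem:acyclic} and Theorem \ref{thm:forman}.
\end{proof}

\section{From gadgets to retracts}

\begin{definition}\label{def:gadget}
A \emph{$K$-gadget} consists of the following data:
\begin{itemize}
\item disjoint finite sets $P$ of \emph{inner vertices} and $Y\neq\emptyset$ of \emph{ports};
\item a sphere $S$ with a facet $\tau$, and a complex $K$, where $V(S)$ and $V(K)$ are disjoint sets of pairs in $P\cup Y$, each pair meeting $P$;
\item a nonempty set $\Phi$ of colorings of $Y$, called \emph{patterns}, closed under permuting colors.
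\end{itemize}
We require the following, where forcing refers to the graph $\tau$.
\begin{enumerate}
\item[(G1)] Every pattern extends to every face of $S*K$. For every non-face $\omega\subseteq V(K)$ of $K$, some pattern does not extend to $\tau\cup\omega$.
\item[(G2)] For every pair $uv\notin\tau\cup V(K)$ in $P\cup Y$, some pattern forces $u$ and $v$ to the same color.
\item[(G3)] For every port $y$ and every $v\in(P\cup Y)\setminus\{y\}$, some pattern forces $v$ to a color different from that of $y$.
\end{enumerate}
If $K=\{\emptyset\}$ the gadget is \emph{plain}.
\end{definition}

\begin{theorem}\label{thm:embed}
For every $K$-gadget there are integers $n_0,d_0=O(|\Phi|^4+|\Phi|^2|Y|)$, depending only on $(Y,\Phi)$, such that $\Sigma^{|\tau|+d_0}K$ is a homotopy retract of $\Col^t_{|P|+n_0}$.
\end{theorem}

The proof occupies this section. We enlarge $Y$ to a set of \emph{variables}. We then add \emph{gates}, which are vertices joined to $t$ variables and so prevent those variables from being rainbow. The gates will admit only $N$ colorings of the variables that are proper on a fixed root graph, up to permutation of colors. These $N$ colorings will supply the labels in Lemma \ref{lem:retract}.

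\subsection{The root graph}
Let $h=10t^2$. The graph $R$ has vertices $a_0,\dots,a_h$ and cliques $A_1,\dots,A_h$ of size $t-2$. Every vertex of $A_i$ is joined to $a_{i-1}$ and $a_i$, and $a_0$ is joined to $a_h$. A vertex set is \emph{scattered} if its elements are at pairwise distance at least $3$. A \emph{source} is an ordered scattered set of $t$ vertices.

\begin{lemma}\label{lem:root}\leavevmode
\begin{enumerate}
\item[(i)] Deleting any edge of $R$ leaves a $(t-1)$-colorable graph.
\item[(ii)] Every proper $t$-coloring of $R$ has a rainbow source.
\item[(iii)] Every proper coloring of a union of two scattered sets extends to $R$.
\item[(iv)] Let $Q,Q'$ be scattered, and let each of $\rho\subseteq Q$ and $\rho'\subseteq Q'$ be empty or of size $t-1$. Some proper coloring of $R$ uses only colors of $D$ on $Q$, avoids $3$ on $Q'$, and uses at least $t-2$ colors on each nonempty set among $\rho,\rho'$.
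\end{enumerate}
\end{lemma}

\begin{proof}
With $t-1$ colors, $A_i$ forces $a_{i-1}$ and $a_i$ to agree. Once an edge meeting $A_i$ is deleted, they may differ. This proves (i) and shows that $R$ is not $(t-1)$-colorable.

For (ii), each clique $A_i\cup\{a_i\}$ misses exactly one color, so some color $c$ is missed by at least $10t$ of them. Pick a vertex of color $c$. Then pick vertices of the other colors from these cliques, keeping the set scattered. This is possible because each vertex is within distance $2$ of at most five cliques.

For (iii), first color the uncolored $a_i$. Each has at most two precolored neighbors, and only $a_0,a_h$ have a further neighbor of this kind. This suffices for $t\ge4$, and for $t=3$ all degrees are $2$. The remaining vertices have degree $t-1$.

For (iv), remove one element from each nonempty set among $\rho$ and $\rho'\cap Q$. The two remaining sets have size at most $t-2$, so we can color $Q$ from $D$ injectively on both. Now color $Q'\setminus Q$ greedily without $3$, starting with $\rho'$. Each vertex has at most one colored neighbor. So it can receive a color new to $\rho'$ as long as $\rho'$ shows fewer than $t-2$ colors. Finish by (iii).
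\end{proof}

\subsection{Variables and blocks}
Let $M$ be an integer, chosen later. Take a list $\psi_1,\dots,\psi_N$ of the proper colorings of $R$ in which each occurs exactly $M$ times in each residue class of indices modulo $3$. Thus $N=O(M)$. For a source $Q$, let $J_Q\ne\emptyset$ be the set of $j$ for which $Q$ is rainbow under $\psi_j$. Fix a pattern $\phi^0$.

The \emph{loose} variables are the vertices of $R$, the ports, and new vertices $s_0,s_1,\dots,s_N$. All other variables lie in \emph{blocks}. A \emph{slot} is a pair of variables, its \emph{leader} and its \emph{shadow}. A \emph{cell} is a sequence of $t$ slots. A \emph{ridge} of a cell is the set of leaders of $t-1$ of its slots. The following blocks belong to a source $Q$; all their variables except those of $Q$ are new.
\begin{itemize}
\item The \emph{input cell} $I_Q$, whose leaders are the vertices of $Q$ in order.
\item The \emph{fan} $F_Q$, with slots $p_0,\dots,p_r,q_3,\dots,q_t$, where $r=|J_Q|$. Its cells are $(p_{i-1},p_i,q_3,\dots,q_t)$ for $1\le i\le r$. They are given the elements of $J_Q$ as \emph{indices}.
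\item The \emph{buffers} $B_{Q,j,g}$ for $j\in J_Q$ and $g\in\Z/3$. Each is a cell of index $j$.
\end{itemize}
The new variables in these blocks form the \emph{zone} $Z_Q$. The \emph{regions} are the zones, the singletons in $V(R)\cup\{s_0\}$, the three sets $\{s_j:j\ge1,\ j\equiv g\}$, the color classes of $\phi^0$, and $\emptyset$. Their number is bounded. For each $j\in[N]$ and each region $\kappa$ there is one more block, the \emph{exit} $E_{j,\kappa}$, a new cell of index $j$. Let $\E_{g,\kappa}$ be the union of the exits $E_{j,\kappa}$ with $j\equiv g\pmod3$.

Every block has a set of \emph{targets}:
\begin{gather*}
T(I_Q)=F_Q,\qquad T(F_Q)=\bigcup_{j,g}B_{Q,j,g},\qquad
T(B_{Q,j,g})=\E_{j,\emptyset}\cup\bigcup_{\kappa\ne Z_Q}\E_{g,\kappa},\\
T(E_{j,\kappa})=\E_{j,\emptyset}\cup\kappa\quad(\kappa\ne\emptyset),\qquad T(E_{j,\emptyset})=\emptyset .
\end{gather*}
A cell has the targets of its block, except that a fan cell of index $j$ targets only the three buffers $B_{Q,j,g}$.

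A \emph{probe} $(\rho,y)$ consists of a ridge $\rho$ and a target $y$ of a specified cell. It \emph{touches} $Q$ if its block belongs to $Q$ or if $y\in Z_Q$. Two facts can be read from the list of targets.
\begin{enumerate}
\item[(F1)] A probe touches at most one source, and none if $y\in V(R)$.
\item[(F2)] If a probe has block $B$ and its target lies in a block $B'$, then $B$ is disjoint from $B'\cup T(B')$.
\end{enumerate}

We group repeated objects into boundedly many \emph{families}. These are the buffers with given $Q$, $g$ and $j\bmod3$; the exits with given $\kappa$ and $j\bmod3$; the $s_j$, $j\ge1$, with given $j\bmod3$; and the slots $p_i$ of a given fan. Blocks in one family have the same targets. A set $T(B)$ that meets a family contains all of it.

\subsection{Sketches}
A \emph{sketch} colors the loose variables, the exits, and the zones of some sources, which are called \emph{closed}. It must be proper on $R$, restrict to a pattern on $Y$, and give each $s_i$ with $i\ge1$ a color different from that of $s_0$. Moreover, every exit and every block of a closed source must satisfy one of the following.
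\begin{enumerate}
\item[(S1)] $B$ shows at most $t-2$ colors.
\item[(S2)] $B\cup T(B)$ is entirely colored and misses some color.
\item[(S3)] All of $T(B)$ has color $1$, and no cell of $B$ has the colors $2$ and $3$ in different slots.
\end{enumerate}
Finally, the buffers and exits that violate (S1) must lie in a single family.

Each of (S1)--(S3) implies that variables from $t-1$ different slots of a cell, together with a target, are never rainbow. In particular, a closed source is not rainbow. We say that a coloring gives a probe $(\rho,y)$ the color $c$ if $c$ is the only color missing from $\rho\cup\{y\}$.

\begin{lemma}\label{lem:sketch}
Each of the following pairs receives equal colors in some sketch:
\begin{enumerate}
\item[(a)] two variables that are not both ports, and do not form an edge of $R$ or a pair $s_0s_i$;
\item[(b)] two probes;
\item[(c)] a probe $(\rho,y)$ with block $B$, and a variable $u\notin\rho\cup\{y\}$ that is not in a slot of $B$ completing the slots of $\rho$ to a cell.
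\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] Given a pattern $\phi$, any variable other than a port receives color $3$ in some sketch extending $\phi$. So does any probe, unless its target is a port $y$ with $\phi(y)=3$.
\end{enumerate}
In each of these sketches, all but a bounded number of members of each family are colored alike.
\end{lemma}

\begin{proof}
Unspecified variables get color $1$, with three exceptions. The coloring of $R$ is completed by Lemma \ref{lem:root}(iii), the ports get a permutation of $\phi^0$, and the $s_i$ are kept different from $s_0$. On the ports and the $s_i$ we can make one region constant of any color, or two regions constant of colors other than $3$. We can also give two of these variables the colors $2$ and $3$, using (G3) if both are ports.

To \emph{fill} a block from $t-2$ colors means to color it with them so that the ridges under consideration show all of them. The remaining variables of the block get one common color from this set. This can be done for two ridges, or for one ridge and one variable that already has one of these colors.

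(a) Close the sources whose zones contain the two variables, and give both variables color $1$. If both lie in $R$ we are done. Otherwise at most two scattered sets matter, namely closed sources and possibly one of the given variables. Color one set with $1$, choosing the given variable if it lies in $R$, and color the rest of the other set with $2$. The input cells satisfy (S2), and all other blocks satisfy (S1).

(b) Let the probes be $(\rho,y)$ and $(\rho',y')$, with blocks $B$ and $B'$. Close the sources they touch. We will not use color $3$ on these sources or their zones, so their input cells and fans satisfy (S2).

By (F1) and Lemma \ref{lem:root}(iv), color the closed sources and any targets in $R$ without $3$, so that each of $\rho,\rho'$ that belongs to an input cell shows at least $t-2$ colors. Make the regions of the other loose targets constant, again without $3$. Color the target of each probe of an input cell so that the probe gets color $3$.

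Next color any remaining targets, avoiding $3$. Suppose one target lies in the block of the other probe, and that block is not an input cell. Then make the two colors different. This is possible: if, say, $y\in B'$ is already colored, then $B'$ is a fan and $y'$ is an uncolored buffer variable. In all other cases make the two colors equal if one is still free. Thus $y$ and $y'$ agree if they lie in a common buffer or exit. They also agree if $B=B'$. Indeed, for an input cell both ridges show exactly $D$, and for an exit any loose targets lie in one region.

Fill each of $B,B'$ that is not an input cell from the colors other than $3$ and the color of its target. Make every other buffer or exit that contains a target monochromatic. Both probes now have color $3$, and all buffers and exits satisfy (S1).

(c) We give both the probe and $u$ the color $3$.

\emph{Case 1: $u\in B$.} There is a $w\in\rho$ such that $u$ and $w$ do not lie in different slots of a common cell of $B$. If $u$ is the shadow of an element of $\rho$, take that element. Otherwise $B$ is a fan, and the hypothesis gives a $w$ in a slot $p_i$ that is not consecutive with the slot of $u$.

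Give $w$ color $2$ and $u$ color $3$. Color the rest of $B$ from $D$, with $\rho\setminus\{w\}$ showing all of $D$. Close the source that $B$ belongs to, or whose zone $B$ targets, if there is one. Give color $1$ to $T(B)$ and to all other blocks being colored. Then $B$ satisfies (S3), and the other blocks satisfy (S1).

\emph{Case 2: $u\notin B$, the variables $u,y$ lie in a common block $B'$, and they are not both in $R$.} Give $u$ color $3$ and the rest of $B'\cup T(B')$ color $2$. Fill $B$ from $D$, as (F2) allows. The block $B'$ satisfies (S2). Close the sources that $B$ or $B'$ belongs to, or whose zone $B'$ targets.

It may happen that $B$ is a buffer of $Q$ and that $B'$ is an exit targeting a zone $Z_{Q'}$ or a vertex $x$ of $R$. In that case color $Q'$, or $x$, with $2$, and color the rest of $Q$ with $1$; then $I_Q$ satisfies (S2). Otherwise at most one source is closed. If its input cell is neither $B$ nor $B'$, make that cell monochromatic. All remaining blocks satisfy (S1).

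\emph{Case 3: neither of the above.} Suppose first that the probe touches $Q'$ and that $u\in Z_Q$ with $Q\ne Q'$. Close both. Use Lemma \ref{lem:root}(iv) to color $Q$ from $D$ and $Q'$ without $3$, and treat the probe as in (b). Give color $3$ to $u$, and to its whole block unless that block is $I_Q$. Then $I_Q$ satisfies (S1) or (S3), and the other blocks of $Q$ satisfy (S1).

Otherwise at most one source $Q$ is touched or has $u$ in its zone; close it. Fill $B$ from $D$, give $y$ color $2$, and give $u$ color $3$. Among the exits and the blocks of $Q$, make any block containing $y$ or $u$ monochromatic. These blocks are distinct from each other and from $B$, since no source is closed when $u$ and $y$ both lie in $R$. If $I_Q$ is still uncolored, give it color $1$. Then $Q$ is colored within $D$, $\{2\}$ or $\{3\}$, and any vertex of $R\setminus Q$ among $u,y$ has a color outside that set. So the partial coloring of $R$ is proper. All blocks satisfy (S1).

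(d) Use the preceding paragraph with only the probe or only the variable, and put $\phi$ on the ports. If the target is a port $y$, fill $B$ from $[t]\setminus\{3,\phi(y)\}$.
\end{proof}

\begin{lemma}\label{lem:few}
All the sketches in Lemma \ref{lem:sketch} can be taken from one set $\Theta$ of size at most $|\Phi|(\log N)^{O(1)}$.
\end{lemma}

\begin{proof}
Number the members of each family consecutively. In a sketch from Lemma \ref{lem:sketch}, call a member \emph{special} if its coloring is exceptional, or if it meets the given variables or probes. Consider the nonzero integers $i-i'$ and $i-i'\pm1$, where $i,i'$ number special members of one family. There are boundedly many, each of size $O(N)$, so they have $O(\log N)$ prime factors in all. Hence some prime $\ell=O(\log^2N)$ divides none of them.

Copy the coloring of each special member to all members of its family with the same number modulo $\ell$. Each family shows the same colorings as before, so (S1)--(S3) persist for cells, and (S1), (S2) persist for fans. A fan needs (S3) only in Case 1, and there the choice of $\ell$ keeps the colors $2$ and $3$ out of consecutive slots. The new sketch is determined by its pattern, by $\ell$, by boundedly many residues modulo $\ell$, and by a bounded amount of further data.
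\end{proof}

\subsection{Gates}
Choose $M=O(|\Phi|^2)$ so that $M\ge5|\Theta|$. To each $j\in[N]$ assign a sketch $\theta_j$ that restricts to $\psi_j$ on $R$, and in which no buffer or exit violating (S1) targets $s_j$ or an exit of index $j$. For a given sketch this last condition excludes at most two residues of $j$ modulo $3$. So we can use every member of $\Theta$ at least five times. For the other indices use a sketch with no closed source and with monochromatic exits.

Turn $\theta_j$ into a coloring $\phi_j$ of all variables as follows.
\begin{itemize}
\item Recolor $s_j$ with the color of $s_0$. In every exit of index $j$, recolor the $c$-th slot with $c$.
\item If $Q$ is neither closed nor rainbow, give $Z_Q$ the color of the first vertex of $Q$.
\item Let $Q$ be rainbow, with colors $c_1,\dots,c_t$ in order. Give color $c_i$ to the $i$-th slot of $I_Q$ and of each cell of $Q$ with index $j$. Give $c_1$ to the earlier slots $p_i$ of the fan, $c_2$ to the later ones, and $c_3$ to the remaining buffers.
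\end{itemize}
Call a cell \emph{active} under $\phi_j$ if it has index $j$, or if it is an input cell $I_Q$ with $j\in J_Q$. The slots of an active cell are monochromatic and have distinct colors. In every other cell, variables from $t-1$ slots and a target are never rainbow. This follows from (S1)--(S3) and the choice of $j$, except in the fan of a rainbow source. There an inactive cell and its targets miss $c_1$ or $c_2$.

Two probes involve at most four indices of exits or variables $s_i$. So one of the five uses of a sketch leaves the relevant colors unchanged. Therefore Lemma \ref{lem:sketch} holds with ``some $\phi_j$'' in place of ``some sketch''. In particular, every pattern is the restriction of some $\phi_j$.

Give the variables of a fan the following lists: $\{1\}$ in $p_0$, $\{2\}$ in $p_r$, $\{1,2\}$ in the other $p_i$, and $\{c\}$ in $q_c$. A probe $(\rho,y)$ of an input cell is \emph{valid} if the position of the omitted slot is not in the list of $y$. A probe of a cell with index $j$ is \emph{valid} if $\rho\cup\{y\}$ is not rainbow under $\phi_j$.

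For every valid probe add a \emph{gate} $z$, a new vertex joined to $\rho\cup\{y\}$. Choose a second valid probe $(\rho,y^*)$ of the same cell. For an input cell take the other variable in the slot of $y$. For an indexed cell it exists because the targets include a cell of the same index. Writing $w'$ for the shadow of $w$, define the sphere
\[
S_z=\partial\{zy,zy^*\}*\mathop{\ast}_{w\in\rho}\partial\{zw,zw'\}.
\]
The edges at $z$ form a facet of $S_z$. Every $\phi_j$ extends to every face of $S_z$. For an active cell this holds by validity, and for the other cells it was noted above.

\begin{lemma}\label{lem:rigid}
Let $\chi$ be a coloring of the variables that is proper on $R$ and extends to all gates. Up to a permutation of colors, $\chi$ is one of the $\phi_j$.
\end{lemma}

\begin{proof}
Take a rainbow source $Q$, and name the colors by their positions in $Q$. The gates of $I_Q$ confine the fan to its lists. So some consecutive slots $p_{i-1},p_i$ have colors $1,2$, and the leaders of a fan cell are rainbow. Let $j$ be its index. Permute the colors so that $\chi=\phi_j$ on these leaders.

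If $\chi=\phi_j$ on the leaders of a cell of index $j$, then $\chi=\phi_j$ on its targets. Indeed, for each target $y$ and each color $c\ne\phi_j(y)$, a gate forbids $\chi(y)=c$. Hence $\chi=\phi_j$ on the buffers $B_{Q,j,g}$, then on all exits $E_{i,\kappa}$ with $\kappa\ne Z_Q$, and then on all regions other than $Z_Q$.

Let $Q'$ be a different ordering of the set $Q$. Its buffers of index $j$ lie in $Z_{Q'}$, and they determine the remaining exits. These in turn determine $Z_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
The vertices are the variables, the gates and $P$. Let $\sigma$ be the union of $\tau$ and the edges at the gates. It is a facet of the join $\widehat S$ of $S$ and all the $S_z$. Put
\[
C=E(R)\cup\{s_0s_j:j\in[N]\}.
\]
We check the hypotheses of Lemma \ref{lem:retract} for $\widehat S$.

For (R1) we need, for each $x\in C$, a coloring of the variables that is proper on $C\setminus\{x\}$, is a pattern on $Y$, and extends to all faces of every $S_z$. For $x=s_0s_j$ take $\phi_j$. For $x\in E(R)$ color $R-x$ with $t-1$ colors, and give one of these colors to all zones and exits. Put $\phi^0$ on $Y$, and give $s_0$ color $1$ and the other $s_i$ color $2$. Every block then satisfies (S1) or (S2). So (R1) follows from (G1).

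Let $e\notin\sigma\cup C\cup V(K)$ be a pair. We claim that some $\phi_j$ forces both ends of $e$ to the same color in $\sigma$. A gate is forced to the color of its probe, whenever the probe has one.
\begin{itemize}
\item If $e\subseteq P\cup Y$, use (G2).
\item Suppose $e$ joins $v\in P$ to a gate or to a variable other than a port. By (G3), some pattern forces $v$ to $3$ and, if the gate has a port as its target, gives that port another color. Use Lemma \ref{lem:sketch}(d).
\item Suppose $e$ joins the gate of $(\rho,y)$ to a variable in a slot completing $\rho$ to a cell. Use any $\phi_j$ under which that cell is active.
\item The remaining pairs are covered by Lemma \ref{lem:sketch}(a)--(c).
\end{itemize}
Put $\lambda(e)=s_0s_j$ for such a $j$.

If a proper coloring of $\sigma$ has a monochromatic edge in $R$, let one such edge be its type. Otherwise it restricts to a permutation of some $\phi_j$ by Lemma \ref{lem:rigid}, and its type is $s_0s_j$. Then (R2) holds by construction. Condition (R3) follows from (G1), since every pattern is the restriction of some $\phi_j$.

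There are $O(N+|Y|)$ variables and $O(N(N+|Y|))$ gates, and $N=O(|\Phi|^2)$. The construction used only $(Y,\Phi)$. Lemma \ref{lem:retract} now gives the theorem.
\end{proof}

\section{Sparse gadgets and their applications}

\subsection{Combining gadgets}
The disjoint union of a $K$-gadget and a plain gadget is a $K$-gadget. One joins the spheres and takes all pairs of patterns. Conditions (G2) and (G3) hold across the two parts because each vertex can be forced to any color. The next lemma lets many copies of a gadget share few ports.

\begin{lemma}\label{lem:grid}
Fix a plain gadget with $k\ge2$ ports. For $q\ge2$ and $0\le m\le q^k$, there is a plain gadget with $m|P|$ inner vertices and $m|\tau|$ edges. It has $kq^{k-1}$ ports and $O(\log q)$ patterns, and these do not depend on $m$.
\end{lemma}

\begin{proof}
First let $m=q^k$, and number the original ports by $[k]$. Take one copy of $P$ for each $b\in[q]^k$. The new ports are the axis-parallel lines of $[q]^k$, and port $i$ of copy $b$ is the line through $b$ in direction $i$. The sphere is the join of the copies of $S$.

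A new pattern is specified by a direction $\ell$, a position in the binary expansion of the $\ell$-th coordinate, and two old patterns $\alpha,\alpha'$ with $\alpha(\ell)=\alpha'(\ell)$. Copy $b$ sees $\alpha$ or $\alpha'$ according to that digit of $b_\ell$. This is consistent on every line, so (G1) holds.

For two vertices in a common copy, take $\alpha=\alpha'$. Otherwise there is a direction $\ell$ in which the two vertices have well-defined and different coordinates; neither is then a line in direction $\ell$. By (G3), we may choose $\alpha,\alpha'$ with $\alpha(\ell)=\alpha'(\ell)=1$ so that $\alpha$ forces the first vertex to $3$ and $\alpha'$ forces the second to $3$, or to $2$. A digit separating the coordinates gives (G2) and (G3).

For smaller $m$, delete the inner vertices of some copies.
\end{proof}

\subsection{Three gadgets}
In each construction, $\Phi$ is the set of all port colorings that extend to every face of $S*K$.

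\begin{lemma}[Stars]\label{lem:star}
For every flag complex $K$ and every $s\ge t$, there is a $K$-gadget with one inner vertex and $|\tau|=s$.
\end{lemma}

\begin{proof}
Let $v$ be the inner vertex. The ports are $y_i,y_i'$ for $i\in[s]$, and the vertices $w$ of $K$; we identify $w$ with the pair $vw$. Let $S$ be the join of the spheres $\partial\{vy_i,vy_i'\}$, and let $\tau=\{vy_1,\dots,vy_s\}$.

Every coloring with at most $t-1$ colors is a pattern. This gives (G3), and (G2) for pairs of ports. Next take two ports that lie in no common face of $S*K$. Give them the colors $2$ and $3$, and color the other ports from $D$, with the $y_i$ among them showing all of $D$. This is a pattern. For the ports $y_i,y_i'$ it forces $v$ to the color of $y_i'$, which completes (G2). For a non-edge $ww'$ of $K$ it does not extend to $\tau\cup\{vw,vw'\}$, which gives (G1) since $K$ is flag.
\end{proof}

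\begin{lemma}[Cliques]\label{lem:clique}
For $t\ge4$ there is a plain gadget with $|\tau|/|P|=t/2+1$.
\end{lemma}

\begin{proof}
Take a clique $v_1,\dots,v_{t-1}$, and join each $v_i$ with $i\ge2$ to two private ports. Call this graph $\tau_0$. Add ports $u_1,\dots,u_4$. Let $A$ be a square with consecutive vertices $v_1u_1,\dots,v_1u_4$, cut into two triangles. Put
\[
S=\partial(2^{\tau_0}*A),\qquad\tau=\tau_0\cup\{v_1u_1,v_1u_2\}.
\]
Then $|\tau|=\binom{t-1}2+2(t-1)$, as required.

One kind of facet of $S$ consists of a triangle of $A$ and $\tau_0$ minus an edge. Every port coloring extends to it: color $v_1$ first and use greedy extension. The other kind consists of $\tau_0$ and a side of the square. By Hall's theorem, a port coloring extends to it unless all the $v_i$ see the same two colors on their ports. So the following are patterns.
\begin{itemize}
\item Any coloring in which all ports but at most one have color $1$.
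\item For some $i\ge2$, both ports of $v_i$ have color $1$, every other $v_j$ sees $\{1,3\}$ in $\tau$, and $u_3,u_4$ are arbitrary. This forces $v_i$ to $3$.
\item Every $v_j$ with $j\ge2$ sees $\{1,3\}$, and $(u_1,\dots,u_4)$ is $(1,2,3,2)$ or $(2,1,2,3)$. This forces $v_1$ to $3$.
\end{itemize}
The first kind handles pairs of ports. In the other two, any given port not adjacent to the forced vertex can be made $3$, and any given port can be made different from $3$. This proves (G2) and (G3).
\end{proof}

\begin{lemma}[Triangles]\label{lem:triangle}
For $t\ge3$ there is a plain gadget with $|\tau|/|P|=t(3t-2)/(3t+2)$.
\end{lemma}

\begin{proof}
Let $H$ be a finite $t$-regular graph of girth at least $6$ \cite{ES}. The inner vertices are the vertices $g$ of $H$, and a triangle $a_eb_ew_e$ for each edge $e$ of $H$. Join $w_e$ to both ends of $e$. Attach $t-2$ private ports to $a_e$, $t-2$ to $b_e$, and $t-3$ to $w_e$. This is $\tau$. For each edge of $H$ it has $3t-2$ edges and $3+2/t$ inner vertices.

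Obtain $\tau^+$ by attaching one more port $u_e$ to each $w_e$, and a port $u_{g,e}$ to $g$ for each edge $e$ at $g$. Let $C_e$ consist of the triangle of $e$ and its edges to ports in $\tau^+$. Let $S$ be the join of all $\partial C_e$ and all $\partial\{gw_e,gu_{g,e}\}$. Then $\tau$ is a facet of $S$, and every proper coloring of $\tau^+$ restricts to a pattern.

A \emph{piece} is a triangle with its ports, or a vertex $g$ with its ports. The adjacency graph of the pieces is the subdivision of $H$ and has girth at least $12$. A proper coloring of a union of pieces extends to $\tau^+$ if each uncolored $g$ has at most two colored neighbors. (Color the $g$, then the $w_e$, then the $a_e,b_e$, then the ports.)

A \emph{certificate} for $v=c$ is a coloring of a union of pieces, proper in $\tau^+$, whose port colors force $v$ to $c$ in $\tau$. Let $U$ be a set of $t-2$ colors containing $c$. We use the following certificates.
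\begin{itemize}
\item For a port $v$, use its own piece, with $w_e$ or $g$ colored differently from $c$.
\item For $v=w_e$, let the ports of $a_e$ show $U$, and likewise those of $b_e$. Let the ports of $w_e$ in $\tau$ show $U\setminus\{c\}$.
\item For $v=g$, force the vertices $w_e$ of any $t-1$ incident edges to the other colors.
\item For $v=a_e$, choose an end $g$ of $e$ and force it by its other edges. Let the ports of $b_e$ show $U$, and let $g$ and the ports of $w_e$ in $\tau$ together show $U$. Let the ports of $a_e$ show $U\setminus\{c\}$ and avoid $c$. The case $v=b_e$ is symmetric.
\end{itemize}
Each certificate lies within distance $2$ of the piece of $v$, and it can avoid any one adjacent piece.

Let $v,v'$ be non-adjacent vertices in different pieces, and prescribe any colors for them. If their pieces are at distance at most $5$, choose certificates that avoid the neighbors on the shortest path. By the girth condition the certificates are disjoint. They are joined by an edge only if the two pieces are adjacent, and then by a single edge $gw_e$. One end of this edge is not $v$ or $v'$, so it does not carry the certified color of its certificate. We can change its color by permuting the other colors of that certificate. The union then extends to $\tau^+$. This gives (G2) and (G3) for such pairs.

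Two ports are leaves of $\tau^+$, so they can be made equal or different. It remains to treat an inner vertex $v$ and a port $p$ in the same piece. If they are adjacent in $\tau^+$, any certificate for $v$ gives (G3). If not, the certificates above allow $p$ to have the color of $v$. They also allow a different color, unless $t=3$ and $p$ is the port of $a_e$ or $b_e$. In that case force the ends of $e$ to $1$ and $2$ by their other edges, and give the ports of $a_e,b_e$ the colors $1,3$. This forces $(w_e,a_e,b_e)=(3,2,1)$. With its mirror image it gives (G3).

Finally we prove (G2) for the edges of $\tau^+\setminus\tau$. Unless stated otherwise, the ports of each triangle are colored as in a certificate for $w=1$, and each $u_{g,e}$ has color $1$.
\begin{itemize}
\item For $w_eu_e$, color the ports of the triangle of $e$ as in a certificate for $w_e=3$, but give $u_e$ color $3$. This extends to $C_e$ minus any edge by greedy extension. Each $g$ then sees at most two colors, so we have a pattern.
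\item For $gu_{g,e}$, use certificates forcing $w_e$ to $2$ and making the other $w$'s at $g$ show exactly $D$. Give $u_{g,e}$ color $3$. In a face of $S$, the vertex $g$ sees at most one of $2,3$, and the other vertices of $H$ do not see $3$. So this is a pattern, and it forces $g$ to $3$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
After barycentric subdivision, $K$ is flag. Lemma \ref{lem:triangle} for $t\le4$ and Lemma \ref{lem:clique} for $t\ge5$ give a plain gadget with $a$ inner vertices and $\gamma_ta$ edges, for some $a$. Call it the sparse gadget. Put $s^*=\lceil1/\varepsilon\rceil+t$.

Apply Lemma \ref{lem:grid} to the sparse gadget and to the plain stars with $t\le s\le s^*$, in each case with $q=\lceil n^{1/k}\rceil$. Take the disjoint union of the results and one $K$-star with $s=t$. This is a $K$-gadget with $O(n^{1-\eta})$ ports, for some $\eta>0$, and $(\log n)^{O(1)}$ patterns. The number of copies of each plain gadget may be chosen freely between $0$ and $n$ without changing the ports or patterns. So the integers $n_0,d_0$ of Theorem \ref{thm:embed} are $o(n)$ and do not depend on these choices.

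Put $n'=n-n_0-1$. Use $m$ sparse gadgets and $n'-am$ plain stars, so that $|P|+n_0=n$. By varying the sizes of the stars, $|\tau|-t$ takes every integer value in
\[
\bigl[\gamma_tam+t(n'-am),\ \gamma_tam+s^*(n'-am)\bigr].
\]
As $m$ runs from $0$ to $\lfloor n'/a\rfloor$, the left endpoints decrease in constant steps. Consecutive intervals overlap unless $n'-am$ is bounded. So the intervals cover all integers from $\gamma_tn'+O(1)$ to $s^*n'$. For large $n$ we can therefore arrange $|\tau|+d_0=d$ for every $d$ in the stated range, and Theorem \ref{thm:embed} applies.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{cor:first} and \ref{cor:tors}]
The lower bound on $\nu_t(n)$ is Theorem \ref{thm:conn}. The upper bound follows from Theorem \ref{thm:univ} with $K$ a sphere. For Corollary \ref{cor:tors}, apply Theorem \ref{thm:univ}, with $\varepsilon/2$, to a finite complex with $H_1(K;\Z)\cong A$. The homology of a retract is a direct summand, and a wedge of spheres has torsion-free homology.
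\end{proof}

\begin{thebibliography}{99}
\bibitem{BBLSW} E. Babson, A. Bj\"orner, S. Linusson, J. Shareshian and V. Welker, \emph{Complexes of not $i$-connected graphs}, Topology 38 (1999), 271--299.
\bibitem{C} M. K. Chari, \emph{On discrete Morse functions and combinatorial decompositions}, Discrete Math. 217 (2000), 101--113.
\bibitem{ES} P. Erd\H os and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251--257.
\bibitem{F1} R. Forman, \emph{Morse theory for cell complexes}, Adv. Math. 134 (1998), 90--145.
\bibitem{F2} R. Forman, \emph{Morse theory and evasiveness}, Combinatorica 20 (2000), 489--504.
\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{J} J. Jonsson, \emph{Simplicial Complexes of Graphs}, Lecture Notes in Math. 1928, Springer, 2008.
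\bibitem{KSS} J. Kahn, M. Saks and D. Sturtevant, \emph{A topological approach to evasiveness}, Combinatorica 4 (1984), 297--306.
\bibitem{KY} A. Kostochka and M. Yancey, \emph{Ore's conjecture on color-critical graphs is almost true}, J. Combin. Theory Ser. B 109 (2014), 73--101; arXiv:1209.1050.
\bibitem{LS} S. Linusson and J. Shareshian, \emph{Complexes of $t$-colorable graphs}, SIAM J. Discrete Math. 16 (2003), 371--389.
\bibitem{M} V. M\"uller, \emph{On colorings of graphs without short cycles}, Discrete Math. 26 (1979), 165--176.
\end{thebibliography}

\end{document}
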